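\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Assumption}{Assumption}[section]
\newtheorem{Remark}{Remark}[section]
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\R{\mathbb R}
\def\1{\mathbf 1}
\def\eps{\varepsilon}
\def\Lip{{\rm Lip}}

\title{Second Order Backward Stochastic Differential Equations without Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the second order backward stochastic differential equation of Cheridito, Soner, Touzi and Victoir, in a weak formulation, for uniformly parabolic generators of Isaacs type. The generator need not be convex or differentiable in the second order variable, and it may grow quadratically in $z$. The data may depend on the path, provided they are Lipschitz for an $L^1$ norm. We construct a non-degenerate law under which both $Y$ and $Z$ are semimartingales, and we show that the volatility $\Gamma$ of $Z$ is symmetric, belongs to BMO, and is the Hessian of $Y$. All admissible solutions are given by the same functional of the path. In the Markovian case, this yields a Feynman--Kac formula and an It\^o formula for viscosity solutions which need not be classical.

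\vspace{3mm}
\noindent{\bf Key words:} Second order BSDE, non-convex generator, quadratic growth, weak solution, BMO martingales, Isaacs equation.

\vspace{2mm}
\noindent{\bf AMS subject classifications:} 60H10, 60H30, 35K55
\end{abstract}

\section{Introduction}

Backward stochastic differential equations (BSDEs) go back to Bismut \cite{bis}. They were solved by Pardoux and Peng \cite{pp} for Lipschitz generators, and by Kobylanski \cite{kob} for quadratic ones. The PDEs they represent are linear in the Hessian. To reach fully non-linear equations, Cheridito, Soner, Touzi and Victoir \cite{cstv} proposed the second order BSDE (2BSDE)
\begin{equation}\label{cstv}
dY_t=-H_t(X,Y_t,Z_t,\Gamma_t)\,dt+Z_t\circ dX_t,\qquad d\langle Z,X\rangle_t=\Gamma_t\,d\langle X\rangle_t,\qquad Y_T=\xi(X),
\end{equation}
where $\circ$ is the Stratonovich integral. In the Markovian case they proved uniqueness in a class where $\Gamma$ is locally bounded and Lipschitz along $X$. They obtained existence by assuming that the PDE has a $C^3$ solution.

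Soner, Touzi and Zhang \cite{stz} built a wellposedness theory by changing the equation. They eliminate $\Gamma$ through a Fenchel transform and work under a non-dominated family of measures. Possama\"i and Zhou \cite{pz} extended this theory to quadratic generators, and Possama\"i, Tan and Zhou \cite{ptz} to measurable data. There are parallel results for $G$-Brownian motion \cite{hjps,hls}. This approach has two costs. The process $\Gamma$ is lost, and has been recovered only in special cases \cite{psz}. Above all, $H$ must be convex in $\Gamma$, for otherwise one solves the equation of its convex envelope.

Convexity excludes the games in which both players act on the volatility. For these, path-dependent PDEs \cite{etz,pham,rtz,ptzh} describe the value $Y$, but they do not provide $Z$ and $\Gamma$. The obstacle is one of regularity. Solutions of uniformly elliptic Isaacs equations can have unbounded Hessians \cite{nv}, and the general estimates only place the Hessian in $L^\eps$ for some small $\eps>0$ \cite{lin,wang,dan}. They give no meaning to the integrals in \eqref{cstv}.

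Our aim is to solve \eqref{cstv} itself, without convexity. The intuition is as follows. The PDE attached to \eqref{cstv} does not depend on the law of $X$, so this law can be treated as an unknown. If $\partial_tu+H(D^2u)=0$, then formally
\[
\partial_t(Du)+H_\gamma(D^2u):D^2(Du)=0 .
\]
Hence $Z=Du(t,X_t)$ should be a martingale when $X$ has covariance $2H_\gamma(D^2u)$. For Lipschitz data this martingale is bounded, so its integrand $\Gamma$ is in BMO, however singular $u$ may be. The difficulty is that this diffusion can only be built as a weak limit, and that $H(\Gamma)$ is not stable under weak limits.

Our main result, Theorem \ref{main}, states that \eqref{cstv} has a weak solution, and that $(Y,Z,\Gamma)$ is the same functional of $X$ for every admissible solution. To our knowledge, it is the first general existence theorem for \eqref{cstv} with a non-convex generator, even in the Markovian case. Two results are behind it. The first is a rigidity theorem: whenever a Lipschitz functional $Y$ and its integrand $Z$ are semimartingales of the type we consider, the functional has a pointwise second order expansion with Hessian $\Gamma$. This identifies $H(\Gamma)$ after the limit has been taken. The second is an energy estimate which gives uniqueness with no boundedness or continuity of $\Gamma$.

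Several ideas are borrowed. Estimating the Hessian against the linearized diffusion is due to Evans \cite{ev1,ev2}. Weak solutions of forward-backward systems come from \cite{am,mzz}, the freezing of paths from \cite{etz}, the passage from almost everywhere solutions to viscosity solutions from \cite{ccks,cks}, and the convergence of monotone schemes from \cite{bs}. Our results also have limits. We need uniform ellipticity, and our Lipschitz condition covers European, discretely monitored and Asian payoffs but not the running maximum. The convex theory allows more general terminal conditions, and is therefore not contained in ours.

Section \ref{s.prel} gives the definitions and the tools. Uniqueness is proved in Section \ref{s.uni}, the rigidity theorem in Section \ref{s.hess}, and existence in Section \ref{s.exi}. Section \ref{s.pde} treats the Markovian case.

\section{Preliminaries}\label{s.prel}

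We write $a:\gamma={\rm Tr}(a\gamma)$ and $\E_t=\E[\,\cdot\,|\mathcal F_t]$. The constant $C$ may change from line to line.

\subsection{Spaces of interest}

Fix $0=T_0<T_1<\dots<T_m=T$, which we call the \emph{dates}. Let $\mu$ be the Lebesgue measure on $[0,T]$ plus unit masses at $T_1,\dots,T_m$. On the space $\mathbb D$ of $\R^d$-valued c\`adl\`ag paths, set
\[
\|\omega\|:=\int|\omega_s|\,\mu(ds),\qquad \omega^t:=\omega_{\cdot\wedge t},\qquad \rho\big((t,\omega),(s,\eta)\big):=|t-s|^{1/2}+\|\omega^t-\eta^s\|.
\]
The pseudometric $\rho$ is separable. We denote by $\Lip$ the space of bounded $\rho$-Lipschitz functions on $[0,T]\times\mathbb D$.

Let $t$ not be a date, let $t^+$ be the first date after $t$, and let $\omega\in\mathbb D$. We \emph{freeze} $u\in\Lip$ at $(t,\omega)$ by setting
\[
\pi(s,x):=\omega^t+x\1_{[s,T]},\qquad u^{t,\omega}(s,x):=u(s,\pi(s,x)),\qquad (s,x)\in[t,t^+]\times\R^d .
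\]
The function $u^{t,\omega}$ is continuous, and Lipschitz in $x$ uniformly in $(t,\omega)$. If $\eta\in\mathbb D$, $t\le s\le s+r<t^+$ and $\Delta_v:=\eta_{s+v}-\eta_s$, then
\begin{equation}\label{freeze}
\|\eta^{s+r}-\pi(s+r,x+\Delta_r)\|\le\|\eta^s-\pi(s,x)\|+\int_0^r|x+\Delta_v|\,dv .
\end{equation}
Indeed, the path on the left is $\eta^s-\pi(s,x)+(x+\Delta_{\cdot-s})\1_{[s,s+r)}$.

\subsection{The generator and the assumptions}

For arbitrary non-empty index sets $I$ and $J$, let
\[
H_t(\omega,y,z,\gamma):=\inf_{i\in I}\,\sup_{j\in J}\Big\{\frac12a^{ij}_t(\omega):\gamma+b^{ij}_t(\omega)\cdot z-F^{ij}_t(\omega,y,z)\Big\},
\]
and let $H^{t,\omega}(s,x,\cdot):=H_s(\pi(s,x),\cdot)$. The following is in force throughout.

\begin{Assumption}\label{ass}
There is $L\ge1$ such that, for all $(i,j)$:
\begin{itemize}
\item[\rm(i)] $a^{ij}$ is symmetric, $L^{-1}I_d\le a^{ij}\le LI_d$, $|b^{ij}|\le L$ and $|F^{ij}(\cdot,0,0)|\le L$.
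\item[\rm(ii)] $a^{ij}$, $b^{ij}$ and $F^{ij}(\cdot,y,z)$ are $L$-Lipschitz for $\rho$.
\item[\rm(iii)] $|F^{ij}_t(\omega,y,z)-F^{ij}_t(\omega,y',z')|\le L|y-y'|+L(1+|z|+|z'|)|z-z'|$.
\item[\rm(iv)] $\xi:\mathbb D\to\R$ is bounded by $L$ and $L$-Lipschitz for $\|\cdot\|$.
\end{itemize}
\end{Assumption}

The convex case is the one where $I$ is a singleton. Constant matrices $a^{ij}$ and $F^{ij}=-\frac\theta2a^{ij}z\cdot z$ give a two-player version of the purely quadratic 2BSDE of \cite{pz}.

\subsection{The definition of the 2BSDE}

For a vector martingale $M$, the symbols $\langle M\rangle$ and $[M]$ below denote traces, while $\langle M,X\rangle$ is a matrix.

\begin{Definition}\label{def.adm}
A triple $(X,Y,Z)$ of adapted processes, on a filtered probability space with the usual conditions, is \emph{admissible} if the following holds for some constant $K\geq 1$.
\begin{itemize}
\item[\rm(A1)] $X_t=\int_0^t\widehat b_s\,ds+\widetilde X_t$, where $\widetilde X$ is a continuous martingale null at $0$, $d\langle X,X\rangle_t=\widehat a_t\,dt$, $|\widehat b|\le K$ and $K^{-1}I_d\le\widehat a\le KI_d$.
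\item[\rm(A2)] $Y_t=u(t,X)$ for some $u\in\Lip$, called the \emph{field}, and $dY_t=\ell_t\,dt+Z_t\cdot dX_t$ with $|\ell|\le K$.
\item[\rm(A3)] $Z$ is c\`adl\`ag, $|Z|\le K$, and $dZ_t=\alpha_t\,dt+dM_t$ on each $[T_{l-1},T_l)$, where $M$ is a square integrable martingale and $|\alpha_t|^2dt\le K(dt+d\langle M\rangle_t)$.
\end{itemize}
We then define $\Gamma$ by $d\langle M,X\rangle_t=\Gamma_t\widehat a_t\,dt$, and set $N:=M-\int\Gamma\,d\widetilde X$.
\end{Definition}

\begin{Definition}
A \emph{solution} of the 2BSDE \eqref{cstv} is an admissible triple such that
\begin{equation}\label{2bsde}
Y_t=\xi(X)+\int_t^T\Big(H_s(X,Y_s,Z_s,\Gamma_s)-\frac12\widehat a_s:\Gamma_s\Big)ds-\int_t^TZ_s\cdot dX_s,\quad 0\le t\le T,\ \P\text{-a.s.}
\end{equation}
\end{Definition}

\begin{Remark}
Equation \eqref{2bsde} is the It\^o form of \eqref{cstv}. It involves one measure and one starting point, and there is no minimum condition. Some admissibility class is needed, since square integrable solutions of \eqref{cstv} are not unique \cite{stz}. The law of $X$ is not unique in general: a smooth solution of the PDE with bounded derivatives solves \eqref{2bsde} along every $X$ satisfying {\rm(A1)}. The orthogonal martingale $N$ is customary in a general filtration \cite{ekh}.
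\end{Remark}

\subsection{Results on uniformly parabolic equations}

Let $\mathcal P^+(\gamma)$ and $\mathcal P^-(\gamma)$ be the supremum and the infimum of $\frac12a:\gamma$ over $K^{-1}I_d\le a\le KI_d$. Differential inequalities are meant in the viscosity sense. A continuous function $w$ on an open set is in $\mathcal S(\kappa)$ if
\[
\partial_sw+\mathcal P^+(D^2w)\ge-\kappa\quad\text{and}\quad\partial_sw+\mathcal P^-(D^2w)\le\kappa .
\]
Let $\mathcal C:=(1,2)\times\{|x|<1\}$. We use four classical facts.
\begin{itemize}
\item[(F1)] For any $\eps>0$, a subset of $\mathcal S(\kappa)$ which is bounded in $L^\eps(\mathcal C)$ is relatively compact for locally uniform convergence on $\mathcal C$.
\item[(F2)] There are $\eps,C>0$, depending on $(d,K)$, such that $\|v\|_{L^\eps(\mathcal C)}\le Cv(0,0)$ for every continuous $v\ge0$ with $\partial_sv+\mathcal P^-(D^2v)\le0$ on $(-1,3)\times\R^d$.
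\item[(F3)] A function $w\in\mathcal S(\kappa)$ has, at almost every $(s,x)$, an \emph{expansion} $(p,q,\gamma)$ with $\gamma$ symmetric:
\[
w(s+r,x+y)=w(s,x)+pr+q\cdot y+\tfrac12\gamma y\cdot y+o(r+|y|^2),\qquad r\ge0 .
\]
\item[(F4)] Let $v\in\mathcal S(\kappa)$ have a strict local maximum at $(s_0,x_0)$, and let $\eps>0$. There is a set of positive measure of points $(s,x)$, within $\eps$ of $(s_0,x_0)$, each of which admits a vector $q$ with $|q|\le\eps$ and $v(s+r,x+y)\le v(s,x)+q\cdot y$ for all small $r\ge0$ and $y$.
\end{itemize}
Fact (F1) combines the local maximum principle with the Krylov--Safonov H\"older estimate, and (F2) is the weak Harnack inequality. Fact (F4) is the parabolic Aleksandrov estimate over the contact set, applied on a small cylinder to $v-v(s_0,x_0)+\delta$ with $\delta>0$ small. For these three, see \cite{wang,is}. For (F3), see \cite{cks}, or \cite{wang} together with \cite{kw}.

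The next two properties are also well known.

\begin{Lemma}\label{l.hit}
Let $X$ satisfy {\rm(A1)}.

{\rm(i)} $\P(\|X^s-\omega^s\|<\eps)>0$ for all $s>0$, $\omega\in\mathbb D$ and $\eps>0$.

{\rm(ii)} If $X$ is defined on $[0,2]$, then $|O|^k\le C\,\P\big((r,X_r)\in O\text{ for some }r\big)$ for every open $O\subset\mathcal C$, where $k$ and $C$ depend on $(d,K)$.
\end{Lemma}

\begin{proof}
(i) Take a $C^1$ path $\varphi$ with $\varphi_0=0$ and $\|\varphi^s-\omega^s\|<\eps/2$. By Girsanov's theorem, $X$ has drift $\varphi'-n(X-\varphi)$ under an equivalent measure. Under this measure $\E|X_t-\varphi_t|^2\le dK/(2n)$ for all $t$, and it suffices to take $n$ large.

(ii) By Girsanov's theorem and the Cauchy--Schwarz inequality, we may assume $\widehat b=0$. Let $f$ be the distance to the complement of $O$, and
\[
v_n(r,x):=\inf\E\Big[1-\exp\Big(-n\int_r^3f(s,x+X'_s-X'_r)\,ds\Big)\Big],
\]
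where $X'$ ranges over all continuous martingales with covariance density between $K^{-1}I_d$ and $KI_d$. This value function is continuous and solves $\partial_rv_n+\mathcal P^-(D^2v_n)=-nf(1-v_n)\le0$. Moreover $v_n\to1$ on $O$, and $v_n(0,0)$ is at most the probability in the statement. We conclude by (F2) and Fatou's lemma.
\end{proof}

\section{A priori estimates and uniqueness of the solution}\label{s.uni}

By \eqref{freeze}, freezing the path costs an error of order $|x|$ per unit of time. This suggests the following finite-dimensional notion.

\begin{Definition}
A function $u\in\Lip$ is a \emph{frozen subsolution} if there is $\kappa$ such that every $w=u^{t,\omega}$ satisfies
\[
\partial_sw+H^{t,\omega}(s,x,w,Dw,D^2w)\ge-\kappa|x|\quad\text{on }(t,t^+)\times\R^d .
\]
It is a \emph{frozen supersolution} if the left side is at most $\kappa|x|$, and a \emph{frozen solution} if it is both.
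\end{Definition}

\begin{Proposition}\label{p.comp}
If $u$ is a frozen subsolution and $v$ a frozen supersolution, then $u-v\le e^{LT}\sup_{\mathbb D}(u-v)^+(T,\cdot)$.
\end{Proposition}

\begin{proof}
Let $\delta(t):=\sup_{\mathbb D}(u-v)^+(t,\cdot)$, and take the same $\kappa$ for $u$ and $v$. Fix $(t,\omega)$ with $t$ not a date, and $h\le t^+-t$. On $[t,t+h]\times\{|x|\le1\}$ set
\[
\Psi:=C_1\varrho^3+e^{L(t+h-s)}\delta(t+h),\qquad \varrho:=\big(|x|^2+C_2(t+2h-s)\big)^{1/2},
\]
where $C_1:=2\kappa+\sup|u-v|$. Suppose $2C_2h\le1$, so that $|x|\le\varrho\le2$. Then $\partial_s(\varrho^3)=-\frac32C_2\varrho$, while $\varrho^3$ and its first two derivatives in $x$ are bounded by $C\varrho$. Test functions for $v^{t,\omega}$ have bounded gradient at the contact point. For bounded $z$, $H$ is Lipschitz in $(y,z,\gamma)$, with constant $L$ in $y$. Hence $w=v^{t,\omega}+\Psi$ satisfies
\[
\partial_sw+H^{t,\omega}(s,x,w,Dw,D^2w)\le\kappa|x|-C_1\big(\tfrac32C_2-C\big)\varrho\le-\kappa|x|
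\]
for a large $C_2$, independent of $(t,\omega,h)$. Also $w\ge u^{t,\omega}$ when $s=t+h$ or $|x|=1$.

Since $(a^{ij})^{1/2}$, $b^{ij}$ and $F^{ij}$ are uniformly Lipschitz in $x$, the usual comparison principle holds on this bounded cylinder, after an exponential change of unknown \cite[Theorem 8.2 and Example 3.6]{cil}. Thus $w\ge u^{t,\omega}$ at $(t,0)$, which gives
\[
\delta(t)\le e^{Lh}\delta(t+h)+Ch^{3/2}.
\]
Iterating and letting $h\to0$, we get $\delta(t)\le e^{L(t^+-t)}\delta(t^+)$. Finally $\delta(T_l)\le\delta(s)+C\sqrt{s-T_l}$ for $s>T_l$, so the estimate passes through the dates.
\end{proof}

\begin{Theorem}\label{t.uni}
The field $u$ of any solution of the 2BSDE is a frozen solution, and $u(T,\cdot)=\xi$. Consequently, if two solutions, possibly on different spaces, have terminal conditions $\xi,\xi'$ and fields $u,u'$, then
\[
u-u'\le e^{LT}\sup_{\mathbb D}(\xi-\xi')^+ .
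\]
In particular, the field is unique.
\end{Theorem}

We start with two a priori estimates, which hold for every admissible triple.

\begin{Lemma}\label{l.apriori}
Let $(X,Y,Z)$ be admissible, with field $u$.

{\rm(i)} $\E_\tau\int_\tau^T|\Gamma_s|^2ds\le C$ for every stopping time $\tau$.

{\rm(ii)} Every $w=u^{t,\omega}$ satisfies $\partial_sw+\mathcal P^+(D^2w)\ge-C(1+|x|)$ and $\partial_sw+\mathcal P^-(D^2w)\le C(1+|x|)$, with $C$ independent of $(t,\omega)$.
\end{Lemma}

\begin{proof}
(i) Between two dates, the compensator of the bounded process $|Z|^2$ is $2Z\cdot\alpha\,dt+d\langle M\rangle$. By (A3), this is at least $\frac12d\langle M\rangle-C\,dt$. It remains to note that $d\langle M\rangle\ge K^{-1}|\Gamma|^2dt$.

(ii) Let $\varphi\ge w$ be smooth with bounded derivatives, with equality at an interior point $(s,x)$. Then $|D\varphi(s,x)|\le C$. By Lemma \ref{l.hit}(i), we may condition on $\{\|X^s-\pi(s,x)\|<r^2\}\in\mathcal F_s$. Denote the resulting expectation by $\E'$, and let $\Delta_v:=X_{s+v}-X_s$. By (A2) and \eqref{freeze},
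\[
-Cr\le\E'[Y_{s+r}-Y_s]\le\E'[\varphi(s+r,x+\Delta_r)]-\varphi(s,x)+C\big(r^2+r|x|+r^{3/2}\big).
\]
Apply It\^o's formula, divide by $r$ and let $r\to0$. This gives the first inequality, and the second is symmetric.
\end{proof}

The next lemma is the key to uniqueness. It says that where $Y$ is close to a quadratic polynomial, $Z$ and $\Gamma$ are close in mean square to its derivatives.

\begin{Lemma}\label{l.cons}
Let $u$ be the field of a solution, and let $w=u^{t,\omega}$ have an expansion $(p,q,\gamma)$ at an interior point $(s,x)$. Then $\theta:=p+H^{t,\omega}(s,x,w(s,x),q,\gamma)$ satisfies $|\theta|\le C|x|$, where $C$ depends only on the data, on $K$ and on the Lipschitz constant of $u$.
\end{Lemma}

\begin{proof}
Note that $|q|\le C$. Below, $C$ never depends on $\gamma$, and $o(1)$ is a deterministic quantity, which may depend on $\gamma$ and $x$, and tends to $0$ with $\eps$.

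{\bf Step 1: rescaling.} Let $\E'$ be the expectation conditioned on $\{\|X^s-\pi(s,x)\|<\eps^3\}$, and let $Q(r,y):=w(s,x)+pr+q\cdot y+\frac12\gamma y\cdot y$. For $r\in[0,1]$ and $s_r:=s+\eps^2r$, set
\[
\bar X_r:=\frac{X_{s_r}-X_s}{\eps},\quad \bar Y_r:=\frac{Y_{s_r}-Q(\eps^2r,\eps\bar X_r)}{\eps^2},\quad \bar Z_r:=\frac{Z_{s_r}-q}{\eps}-\gamma\bar X_r,\quad g_r:=\Gamma_{s_r}-\gamma .
\]
Let $W$ be the martingale part of $\bar X$, and $\bar M_r:=(M_{s_r}-M_s)/\eps-\gamma W_r$. Let $\tau\le1$ be the first zero of $\zeta_r:=1-r-|\bar X_r|^2$.

On $[0,\tau]$, the expansion and \eqref{freeze} give $|\bar Y|\le\delta:=C|x|+o(1)$. By \eqref{2bsde} and (A3),
\[
d\bar Y=\big(\tfrac12\widehat a:g-p-H_{s_r}(X,Y,Z,\Gamma)\big)dr+\bar Z\cdot d\bar X,\qquad d\bar Z=\eps(\alpha-\gamma\widehat b)\,dr+d\bar M .
\]
In $H$, replace first $\Gamma$ by $\gamma$ and $Z$ by $q$, and then $(s_r,X,Y)$ by $(s,\pi(s,x),w(s,x))$. On $[0,\tau]$ this gives
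\[
d\bar Y=(e-\theta)\,dr+\bar Z\cdot dW,\qquad |e|\le C(|g|+|\bar Z|)+o(1).
\]
Moreover, for a constant $C_\gamma$ depending on $\gamma$,
\[
d\langle\bar M,W\rangle=g\widehat a\,dr,\qquad |g|^2dr\le K\,d\langle\bar M\rangle,\qquad |\alpha-\gamma\widehat b|^2dr\le C_\gamma\,dr+C\,d\langle\bar M\rangle .
\]

{\bf Step 2: energy estimates.} Consider the finite quantities
\[
U:=\E'\int_0^\tau\zeta^2|\bar Z|^2dr,\qquad V:=\E'\int_0^\tau\zeta^4d\langle\bar M\rangle .
\]
For $k=2,4$, the drift of $\zeta^k$ is bounded by $C\zeta^{k-2}$ and its $W$-integrand by $C\zeta^{k-1}$. We apply It\^o's formula on $[0,\tau]$ to $\zeta^4|\bar Z|^2$, $\zeta^2\bar Y^2$, $\zeta^2\bar Y$ and $\zeta^4$, which all vanish at $\tau$. In this order, we obtain
\begin{align*}
V&\le C\big(U+\sqrt{UV}+\eps^2V\big)+o(1),\\
U&\le C\delta\big(|\theta|+\delta+\sqrt U+\sqrt V\big)+o(1),\\
|\theta|\,\E'\int_0^\tau\zeta^2dr&\le C\big(\delta+\sqrt U+\sqrt V\big)+o(1),\\
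1&\le C\,\E'\int_0^\tau\zeta^2dr .
\end{align*}
For small $\eps$ the first line gives $V\le CU+o(1)$, and the second then gives $U\le C\delta(|\theta|+\delta)+o(1)$. By the last two lines, $|\theta|\le C(\delta+\sqrt{\delta|\theta|})+o(1)$. Hence $|\theta|\le C\delta+o(1)$, and we let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.uni}]
Let $w=u^{t,\omega}$, and let $w-\varphi$ have a strict local maximum at $(s_0,x_0)$, with $\varphi$ smooth. By Lemma \ref{l.apriori}(ii), $w$ and $w-\varphi$ belong to some $\mathcal S(\kappa)$ near this point. By (F3) and (F4), there are points $(s_n,x_n)\to(s_0,x_0)$ at which $w$ has expansions $(p_n,q_n,\gamma_n)$ with
\[
p_n\le\partial_s\varphi(s_n,x_n),\qquad q_n\to D\varphi(s_0,x_0),\qquad \gamma_n\le D^2\varphi(s_n,x_n).
\]
As $H$ is continuous and non-decreasing in $\gamma$, Lemma \ref{l.cons} gives
\[
\partial_s\varphi+H^{t,\omega}(s_0,x_0,w,D\varphi,D^2\varphi)\ge-C|x_0|\quad\text{at }(s_0,x_0).
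\]
The supersolution property is symmetric. Next, $u(T,X)=\xi(X)$ a.s., so $u(T,\cdot)=\xi$ by continuity and Lemma \ref{l.hit}(i). The rest is Proposition \ref{p.comp}.
\end{proof}

\section{The second order process is a Hessian}\label{s.hess}

We say that $u\in\Lip$ has the \emph{jet} $(p,q,\gamma)$ at $(t,\omega)$, with $\gamma$ symmetric, if
\[
u^{t,\omega}(t+h,x)=u(t,\omega)+ph+q\cdot x+\tfrac12\gamma x\cdot x+o(h)\quad\text{as }h\downarrow0,\text{ uniformly in }|x|^2\le h/2 .
\]
There is at most one jet at a given point, and we denote it by $(\partial_tu,Du,D^2u)(t,\omega)$. No probability measure enters this definition. The next theorem does not involve $H$.

\begin{Theorem}\label{t.hess}
Let $(X,Y,Z)$ be admissible, with field $u$. Then $[N]$ is singular with respect to $dt$. Moreover, $dt\otimes\P$-a.e., $\Gamma_t$ is symmetric and the functions
\[
w_h(r,x):=\frac1h\Big(u^{t,X}(t+hr,\sqrt h\,x)-Y_t-\sqrt h\,Z_t\cdot x\Big)
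\]
converge locally uniformly on $\mathcal C$, as $h\downarrow0$, to $p_tr+\frac12\Gamma_tx\cdot x$, where $p_t:=\ell_t-\frac12\widehat a_t:\Gamma_t$. In particular, $u$ has the jet $(p_t,Z_t,\Gamma_t)$ at $(t,X)$.
\end{Theorem}

\begin{proof}
{\bf Step 1: blow-up of the processes.} Let $M^c$ and $M^d$ be the continuous and the purely discontinuous parts of $M$. Let $n_t$ be the density of the absolutely continuous part of the matrix $\langle N^c,N^c\rangle$, and set
\[
\Theta_t:=\sup_{0<h\le T-t}\frac1h\Big(\int_t^{t+h}|\alpha_s|^2ds+[M]_{t+h}-[M]_t\Big).
\]
The weak type Hardy--Littlewood inequality, applied path by path, gives $\E\int_0^T\Theta_t^{3/4}dt<\infty$. By Lebesgue's differentiation theorem and Fubini's theorem, the following holds a.s.\ for almost every $t$:
\begin{itemize}
\item $\E_t[\Theta_t^{3/4}]<\infty$;
\item the processes $\int\ell\,ds$, $\langle X,X\rangle$, $\langle M^c,X\rangle$, $\langle M^c,M^c\rangle$ and $[M^d]$ are differentiable at $t$, with derivatives $\ell_t$, $\widehat a_t$, $\Gamma_t\widehat a_t$, $\Gamma_t\widehat a_t\Gamma_t^\top+n_t$ and $0$.
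\end{itemize}
Fix such a $t$, not a date. From now on we work under a regular conditional law of these processes given $\mathcal F_t$. Outside a null set, the increments after $t$ keep their martingale properties, while $X^t$, $Z_t$ and the above derivatives become deterministic. For $r\in[0,2]$, set
\[
X^h_r:=\frac{X_{t+hr}-X_t}{\sqrt h},\qquad Z^h_r:=\frac{Z_{t+hr}-Z_t}{\sqrt h},
\]
\[
Y^h_r:=\frac{Y_{t+hr}-Y_t-\sqrt h\,Z_t\cdot X^h_r}{h}=\int_0^rZ^h_v\cdot dX^h_v+\int_0^r\ell_{t+hv}\,dv .
\]
By the Burkholder--Davis--Gundy inequality, $\E_t\sup|Z^h|^{3/2}$ and then $\E_t\sup|Y^h|$ are bounded in $h$. By dominated convergence, the drift and the purely discontinuous part of $Z^h$ tend to $0$ uniformly, in $L^{3/2}$. The drift of $X^h$ tends to $0$, and the brackets of the continuous martingale parts converge to linear functions of $r$.

The martingale central limit theorem and the stability of stochastic integrals \cite[Chapters VI and VIII]{js} now show that $(X^h,Y^h)$ converges in law to
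\[
\big(B_r,\ \Xi_r+p_tr\big)_{r\le2},\qquad \Xi_r:=\int_0^r(\Gamma_tB_v+B'_v)\circ dB_v .
\]
Here $B$ and $B'$ are independent Brownian motions with covariances $\widehat a_t$ and $n_t$.

{\bf Step 2: blow-up of the field.} By \eqref{freeze},
\begin{equation}\label{markov}
|Y^h_r-w_h(r,X^h_r)|\le C\sqrt h\,\sup|X^h| .
\end{equation}
So $\E_t\sup_r|w_h(r,X^h_r)|$ is bounded in $h$. Lemma \ref{l.hit}(ii) and Markov's inequality give $|\mathcal C\cap\{|w_h|>\lambda\}|^k\le C/\lambda$, with $C$ independent of $h$ and $\lambda$. Hence $(w_h)$ is bounded in $L^\eps(\mathcal C)$ for $\eps<1/k$. By Lemma \ref{l.apriori}(ii), $w_h\in\mathcal S(C)$ on $\mathcal C$, so the family is relatively compact by (F1). Let $w$ be any limit point as $h\downarrow0$. By \eqref{markov} and Step 1, for each $r\in(1,2)$,
\begin{equation}\label{rigid}
\Xi_r=w(r,B_r)-p_tr\quad\text{a.s. on }\{|B_r|<1\}.
\end{equation}

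{\bf Step 3: rigidity.} Fix $r$, and replace $(B_v,B'_v)_{v\le r}$ by $(B_r-B_{r-v},B'_r-B'_{r-v})_{v\le r}$. This preserves the law and the values at time $r$, and it changes $\Xi_r$ into $(\Gamma_tB_r+B'_r)\cdot B_r-\Xi_r$. Since \eqref{rigid} holds for both pairs,
\[
w(r,B_r)-p_tr=\Xi_r=\tfrac12\Gamma_tB_r\cdot B_r+\tfrac12B'_r\cdot B_r\quad\text{a.s. on }\{|B_r|<1\}.
\]
Given $B_r=x$, the left side is constant, while $B'_r\cdot x$ has variance $r\,n_tx\cdot x$. Therefore $n_t=0$, which shows that $[N]$ is singular, and $w(r,x)=p_tr+\frac12\Gamma_tx\cdot x$. The limit point being unique, $w_h$ converges.

Finally, let $\Gamma^a_t$ be the antisymmetric part of $\Gamma_t$. The variable
\[
\Xi_r-\tfrac12\Gamma_tB_r\cdot B_r=\int_0^r\Gamma^a_tB_v\cdot dB_v
\]
belongs to the second Wiener chaos and vanishes with positive probability. A non-zero element of this chaos has no atom, so $\Gamma^a_t=0$. The statement on the jet follows by taking $r=3/2$ and $|x|^2\le3/4$.
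\end{proof}

\section{A proof of existence by monotone approximation}\label{s.exi}

\subsection{Construction of the field}

Fix $R\ge1$. Following \cite{es}, we first write $H$ as an inf-sup of affine maps. For a quadruple $\chi=(a,b,c,f)$, let $\mathcal L^\chi(y,z,\gamma):=\frac12a:\gamma+b\cdot z+cy+f$. Define
\[
H^R:=\inf_{i,\ |y'|\le R,\ |z'|\le R}\ \ \sup_{j,\ |c|\le L,\ |\beta|\le L(1+2R)}\mathcal L^\chi,
\]
where
\[
\chi=\big(a^{ij},\ b^{ij}+\beta,\ c,\ -F^{ij}(\cdot,y',z')-cy'-\beta\cdot z'\big).
\]
By Assumption \ref{ass}(iii), $H^R=H$ when $|y|\le R$ and $|z|\le R$. In all these quadruples $c$ is constant, and $a,b,f$ are uniformly bounded and $L$-Lipschitz for $\rho$. The closure of this family for pointwise convergence is therefore compact and metrizable. Replace each $\chi$ by a nearest point of a finite $1/n$-net. We obtain generators $H^n=\min\max\mathcal L^\chi$, each involving finitely many quadruples, which are locally equicontinuous and converge pointwise to $H^R$.

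Divide each $[T_{l-1},T_l]$ into $2^n$ equal parts. Call $(t_k)$ the resulting grid, and let $h:=t_{k+1}-t_k$ and $\mu_k:=\mu([t_k,t_{k+1}))$. We take $n$ so large that $hL<1$. Let $G$ be uniform on the ball of radius $\sqrt{d+2}$, so that it is centered with covariance $I_d$. Define $u^n(T,\cdot):=\xi$ and
\begin{equation}\label{scheme}
u^n(t_k,\omega):=\min\max\Big\{(1+hc)\,\E\Big[u^n\big(t_{k+1},\omega^{t_k}+\Delta\1_{[t_{k+1},T]}\big)\Big]+hf\Big\},
\end{equation}
where $\Delta:=\sqrt h\,a^{1/2}G+hb$, the min-max is that of $H^n$, and $a,b,f$ are evaluated at $(t_k,\omega)$.

\begin{Lemma}\label{l.field}
For $R$ large, the $u^n$ are uniformly bounded and uniformly $\rho$-Lipschitz, and a subsequence converges to a frozen solution $u$ for $H$, with $u(T,\cdot)=\xi$.
\end{Lemma}

\begin{proof}
For two paths, set
\[
D_k^2:=|\omega_{t_k}-\omega'_{t_k}|^2+\Big(\int_{[0,t_k)}|\omega-\omega'|\,d\mu\Big)^2 .
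\]
Then $D_k$ is comparable to $\|\omega^{t_k}-(\omega')^{t_k}\|$. Extend both paths by one step, with the same $\chi$ and the same $G$. As $G$ is centered, $\E[D_{k+1}^2]\le(1+C\mu_k)D_k^2$. So the Lipschitz constant $C_k$ of $u^n(t_k,\cdot)$ for $D_k$ satisfies $C_k\le(1+C\mu_k)C_{k+1}+Ch$. Only the Lipschitz constants of the data and the bound on $c$ enter here. Hence $C_k$ is bounded independently of $n$, $k$ and $R$.

For fixed $R$, the $u^n$ are clearly uniformly bounded. Let $\chi_k(\omega)$ be the first quadruple in the net for which the braces in \eqref{scheme} equal $u^n(t_k,\omega)$. Start from $(t_k,\omega)$, and extend the path step by step with these quadruples and independent copies of $G$. For $l>k$, the resulting chain $X$ satisfies
\[
\big|u^n(t_k,\omega)-\E[u^n(t_l,X)]\big|\le C(t_l-t_k),\qquad \E\|X^{t_l}-\omega^{t_k}\|\le C\sqrt{t_l-t_k}.
\]
Thus the $u^n$ are uniformly $\rho$-Lipschitz. A subsequence converges pointwise at all grid times, and the limit extends to some $u\in\Lip$.

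Now fix $(t,\omega)$ and $t_k\in(t,t^+)$. The paths $\pi(t_k,x)+\Delta\1_{[t_{k+1},T]}$ and $\pi(t_{k+1},x+\Delta)$ are at distance $h|x|$. So $w^n(t_k,x):=u^n(t_k,\pi(t_k,x))$ satisfies
\begin{equation}\label{frozenscheme}
\Big|w^n(t_k,x)-\min\max\big\{(1+hc)\,\E[w^n(t_{k+1},x+\Delta)]+hf\big\}\Big|\le Ch|x| ,
\end{equation}
and $w^n\to u^{t,\omega}$ locally uniformly. We argue as in \cite{bs}. A strict local maximum $(s,x)$ of $u^{t,\omega}-\varphi$ is a limit of points $(t_k,x_n)$ which maximize $w^n-\varphi$ over a fixed neighbourhood. At these points, \eqref{frozenscheme} and Taylor's formula give
\[
\partial_s\varphi+H^n_{t_k}\big(\pi(t_k,x_n),w^n,D\varphi,D^2\varphi\big)\ge-C|x_n|-o(1).
\]
Minima are treated in the same way. Hence $u$ is a frozen solution for $H^R$.

It remains to remove the truncation. Let $\psi(t):=(L+1)e^{L(T-t)}-1$. If $R\ge\psi(0)$, then $\psi$ is a frozen supersolution and $-\psi$ a frozen subsolution for $H^R$. Proposition \ref{p.comp} applies to $H^R$, and gives $|u|\le\psi(0)$. The Lipschitz constant of $u^{t,\omega}$ in $x$ is also bounded independently of $R$. For $R$ above these two bounds, $H^R=H$ at every contact point with a test function.
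\end{proof}

\subsection{Construction of the forward process}

We now fix $R$ and the subsequence as in Lemma \ref{l.field}.

\begin{Proposition}\label{p.law}
There is an admissible triple with field $u$.
\end{Proposition}

\begin{proof}
{\bf Step 1: differentiation of the scheme.} Let $(X_k)$ be the chain of the previous proof, started from the null path at time $0$, and let $X^n$ be the corresponding step process. Write $\E_k$ for the expectation given $X_1,\dots,X_k$. Let $u_k(x_1,\dots,x_k)$ be the value of $u^n(t_k,\cdot)$ at the step path with values $0,x_1,\dots,x_k$. Set
\[
Y_k:=u_k(X_1,\dots,X_k),\qquad Z_0:=0,\qquad Z_k:=\partial_{x_k}u_k(X_1,\dots,X_k)\quad(k\ge1).
\]
For each $\chi$, the map $(x_1,\dots,x_k,G)\mapsto(x_1,\dots,x_k,x_k+\Delta)$ is locally bi-Lipschitz. So $(X_1,\dots,X_k)$ has a density, $Z_k$ is well defined and bounded, and the chain rule applies almost everywhere in \eqref{scheme}. Two Lipschitz functions have the same gradient almost everywhere on the set where they agree. With the quadruple $\chi_k$, we thus have for $k\ge1$
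\[
Z_k=(1+hc)\,\E_k\Big[\partial_{x_k}u_{k+1}+(I_d+\partial_{x_k}\Delta)^\top Z_{k+1}\Big]+h\,\partial_{x_k}f .
\]

Suppose that $t_k$ is not a date, and set
\[
e_k:=\E_k[Z_{k+1}-Z_k],\qquad v_k:=\E_k|Z_{k+1}-Z_k-e_k|^2 .
\]
Here $|\partial_{x_k}u_{k+1}|\le C\mu_k=Ch$. The matrix $\partial_{x_k}\Delta$ is $O(\sqrt h)$, and its conditional mean is $O(h)$. Therefore
\begin{equation}\label{drift}
|e_k|^2\le Ch(h+v_k).
\end{equation}
Set $e_k=v_k=0$ when $t_k$ is a date. Let $A^n$ be the sum of the $e_k$, and $M^n$ the sum of the $Z_{k+1}-Z_k-e_k$ over the steps which do not start at a date.

For these steps, \eqref{drift} and the bound on $Z$ give
\[
\E_k|Z_{k+1}|^2-|Z_k|^2\ge v_k+2Z_k\cdot e_k\ge\tfrac12v_k-Ch .
\]
There are only $m$ other steps, so
\begin{equation}\label{bmo}
\E_k\sum_{l\ge k}v_l\le C\quad\text{for all }k .
\end{equation}
It follows that $\E(\sum_kv_k)^2\le2C^2$. By \eqref{drift}, $A^n$ is bounded in $L^4$, and then so is $M^n$.

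{\bf Step 2: the discrete backward equation.} By \eqref{scheme},
\[
Y_{k+1}-Y_k=h\ell_k+Z_k\cdot(X_{k+1}-X_k)+r_{k+1},
\]
where $\ell_k:=-c\,\E_k[Y_{k+1}]-f-Z_k\cdot b$ is bounded, and
\[
r_{k+1}:=Y_{k+1}-\E_k[Y_{k+1}]-\sqrt h\,Z_k\cdot a^{1/2}G .
\]
As a function of $G$, $r_{k+1}$ has mean zero and gradient $\sqrt h\,a^{1/2}(Z_{k+1}-Z_k)$. By Poincar\'e's inequality on the ball, $\E_k[r_{k+1}^2]\le Ch\,\E_k|Z_{k+1}-Z_k|^2$. Hence $\sum_k\E[r_{k+1}^2]\le C2^{-n}$.

Write $Y^n_{t_k}$ and $Z^n_{t_k}$ for $Y_k$ and $Z_k$, and let $(s_i)$ be the grid of a level $p\le n$. By \eqref{drift} and \eqref{bmo},
\[
\sum_i\ \max_{s_i\le t_k<s_{i+1}}\E|Z^n_{t_k}-Z^n_{s_i}|^2\le C .
\]
For $t$ in this coarser grid, we deduce that
\begin{equation}\label{riemann}
\E\Big|Y^n_t-Y^n_0-\sum_{t_k<t}h\ell_k-\sum_{s_i<t}Z^n_{s_i}\cdot(X^n_{s_{i+1}}-X^n_{s_i})\Big|^2\le C2^{-p}.
\end{equation}

{\bf Step 3: passage to the limit.} Let $\mathbb T$ be the union of the grids. The processes $X^n$ are tight with continuous limits, and have bounded moments of all orders. After linear interpolation, the running sums of $hb$, $ha$ and $h\ell_k$ are uniformly Lipschitz, and $A^n$ is tight because $\E\sum_k|e_k|^2/h\le C$. Along a subsequence, these processes and the variables $(Z^n_s,M^n_s)_{s\in\mathbb T}$ converge jointly in law. We equip the limit with its right-continuous completed filtration.

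By the moment bounds, the martingale properties pass to the limit. So $X$ satisfies (A1), $M$ is a square integrable martingale along $\mathbb T$, and $Z-A-M$ is constant on each $\mathbb T\cap(T_{l-1},T_l]$. The sums of $h\ell_k$ converge to $\int\ell\,ds$ with $\ell$ bounded, and $Y^n_t=u^n(t,X^n)$ converges to $Y_t:=u(t,X)$.

By Fatou's lemma, \eqref{riemann} holds in the limit. As $p\to\infty$, the step integrands converge boundedly to the left limits of $Z$ along $\mathbb T$. Replacing $Z$ and $M$ by their right limits along $\mathbb T$, we obtain (A2).

It remains to check the bound on the drift in (A3). By \eqref{drift} and the Cauchy--Schwarz inequality,
\[
\E_s|A_t-A_s|^2\le C(t-s)\big(t-s+\E_s|M_t-M_s|^2\big)
\]
holds for $(A^n,M^n)$ at grid times. It passes to the limit by the $L^4$ bounds, and extends to all $s<t$ by right-continuity. Divide by $t-s$ and sum over refining partitions. We find that $A=\int\alpha\,ds$, and that
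\[
C(t+\langle M\rangle_t)-\int_0^t|\alpha_s|^2ds
\]
is a submartingale. Being predictable and of finite variation, it is non-decreasing. This proves (A3).
\end{proof}

\subsection{Main result}

\begin{Theorem}\label{main}
Under Assumption \ref{ass}, the 2BSDE \eqref{2bsde} has a solution. There is a unique $u\in\Lip$ such that every solution satisfies $Y_t=u(t,X)$, and every solution also satisfies
\[
Z_t=Du(t,X),\qquad \Gamma_t=D^2u(t,X),\qquad dt\otimes\P\text{-a.e.}
\]
The process $\Gamma$ is symmetric, and $\sup_\tau\big\|\E_\tau\int_\tau^T|\Gamma_s|^2ds\big\|_\infty<\infty$.
\end{Theorem}

\begin{proof}
Take the triple of Proposition \ref{p.law}. It satisfies $Y_T=\xi(X)$. Since $u$ is a frozen solution, the functions $w_h$ of Theorem \ref{t.hess} satisfy on $\mathcal C$, in the viscosity sense,
\[
\Big|\partial_rw_h+H^{t,X}\big(t+hr,\ \sqrt h\,x,\ Y_t+\sqrt h\,Z_t\cdot x+hw_h,\ Z_t+\sqrt h\,Dw_h,\ D^2w_h\big)\Big|\le\kappa\sqrt h .
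\]
For $dt\otimes\P$-almost every point, they converge locally uniformly to $p_tr+\frac12\Gamma_tx\cdot x$. By the stability of viscosity solutions,
\[
\ell_t-\tfrac12\widehat a_t:\Gamma_t+H_t(X,Y_t,Z_t,\Gamma_t)=0 .
\]
Together with (A2), this is \eqref{2bsde}. The other statements follow from Theorem \ref{t.uni}, Theorem \ref{t.hess} and Lemma \ref{l.apriori}(i).
\end{proof}

\begin{Remark}
The proof only uses that $F^{ij}$ is Lipschitz in $z$ on bounded sets, uniformly in the other variables. So the theorem also holds for superquadratic generators. We have shown that $[N]$ is singular, but we do not know whether $N$ can always be taken to be zero. It does not enter \eqref{2bsde}.
\end{Remark}

\section{Connection with fully non-linear PDEs}\label{s.pde}

Suppose now that $m=1$, that $a^{ij}$, $b^{ij}$ and $F^{ij}$ depend on the path only through $\omega_t$, and that $\xi=g(\omega_T)$. The regularity required by Assumption \ref{ass} is then Lipschitz continuity in $x$ and $\frac12$-H\"older continuity in $t$. Consider the Isaacs equation
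\begin{equation}\label{pde}
\partial_tv+H_t(x,v,Dv,D^2v)=0\ \text{ on }(0,T)\times\R^d,\qquad v(T,\cdot)=g .
\end{equation}
For convex $H$, this is the type of equation represented in \cite{stz,pz}. The following Feynman--Kac formula needs neither convexity nor a classical solution.

\begin{Theorem}
Let $v$ be bounded, Lipschitz in $x$ and $\frac12$-H\"older in $t$. Then $v$ is a viscosity solution of \eqref{pde} if and only if $Y_t=v(t,X_t)$ for some solution of the 2BSDE, and exactly one such $v$ exists. Along any solution, $Dv(t,X_t)$ agrees $dt\otimes\P$-a.e.\ with a bounded semimartingale,
\[
\E\int_0^T|D^2v(t,X_t)|^2dt<\infty,
\]
and It\^o's formula holds:
\[
v(t,X_t)=v(0,0)+\int_0^t\Big(\partial_tv+\frac12\widehat a_s:D^2v\Big)(s,X_s)\,ds+\int_0^tDv(s,X_s)\cdot dX_s .
\]
Here the derivatives are the pointwise ones of {\rm(F3)}.
\end{Theorem}

\begin{proof}
The functions $u^n$ of \eqref{scheme} depend only on $(t,\omega_t)$, and so does the field $u$. The left side of \eqref{frozenscheme} then vanishes, and the proof of Lemma \ref{l.field} shows that $u$ is a viscosity solution of \eqref{pde}. If $Y_t=v(t,X_t)$ for some solution, then $v=u$ by Theorem \ref{t.uni}. Conversely, a viscosity solution $v$ is a frozen solution with $\kappa=0$, so $v=u$ by Proposition \ref{p.comp}.

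Being bounded and Lipschitz in $x$, this solution belongs to some $\mathcal S(\kappa)$. By (F3), it has an expansion outside a Lebesgue null set, and an expansion is a jet. By Krylov's estimate \cite[Chapter 2]{kry}, $(t,X_t)$ spends no time in a null set. Theorem \ref{t.hess} now identifies $(\ell-\frac12\widehat a:\Gamma,Z,\Gamma)$ with $(\partial_tv,Dv,D^2v)(t,X_t)$. The remaining claims are (A2), (A3) and Lemma \ref{l.apriori}(i).
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{am} Antonelli, F., Ma, J. (2003). Weak solutions of forward-backward SDE's, {\sl Stoch. Anal. Appl.}, 21:493--514.
\bibitem{bs} Barles, G., Souganidis, P.E. (1991). Convergence of approximation schemes for fully nonlinear second order equations, {\sl Asymptotic Anal.}, 4:271--283.
\bibitem{bis} Bismut, J.M. (1973). Conjugate convex functions in optimal stochastic control, {\sl J. Math. Anal. Appl.}, 44:384--404.
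\bibitem{ccks} Caffarelli, L., Crandall, M.G., Kocan, M., \'Swi\k{e}ch, A. (1996). On viscosity solutions of fully nonlinear equations with measurable ingredients, {\sl Comm. Pure Appl. Math.}, 49:365--397.
\bibitem{cstv} Cheridito, P., Soner, H.M., Touzi, N., Victoir, N. (2007). Second order backward stochastic differential equations and fully non-linear parabolic PDEs, {\sl Comm. Pure Appl. Math.}, 60:1081--1110.
\bibitem{cil} Crandall, M.G., Ishii, H., Lions, P.-L. (1992). User's guide to viscosity solutions of second order partial differential equations, {\sl Bull. Amer. Math. Soc.}, 27:1--67.
\bibitem{cks} Crandall, M.G., Kocan, M., \'Swi\k{e}ch, A. (2000). $L^p$-theory for fully nonlinear uniformly parabolic equations, {\sl Comm. PDE}, 25:1997--2053.
\bibitem{dan} Daniel, J.-P. (2013). Quadratic expansions and partial regularity for fully nonlinear uniformly parabolic equations, {\sl arXiv:1309.3781}.
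\bibitem{etz} Ekren, I., Touzi, N., Zhang, J. (2016). Viscosity solutions of fully nonlinear parabolic path dependent PDEs: Part II, {\sl Ann. Probab.}, 44:2507--2553.
\bibitem{ekh} El Karoui, N., Huang, S.-J. (1997). A general result of existence and uniqueness of backward stochastic differential equations, {\sl Pitman Research Notes}, 364:27--36.
\bibitem{ev1} Evans, L.C. (1985). Some estimates for nondivergence structure, second order elliptic equations, {\sl Trans. Amer. Math. Soc.}, 287:701--712.
\bibitem{ev2} Evans, L.C. (2010). Adjoint and compensated compactness methods for Hamilton--Jacobi PDE, {\sl Arch. Ration. Mech. Anal.}, 197:1053--1088.
\bibitem{es} Evans, L.C., Souganidis, P.E. (1984). Differential games and representation formulas for solutions of Hamilton--Jacobi--Isaacs equations, {\sl Indiana Univ. Math. J.}, 33:773--797.
\bibitem{hjps} Hu, M., Ji, S., Peng, S., Song, Y. (2014). Backward stochastic differential equations driven by $G$-Brownian motion, {\sl Stoch. Proc. Appl.}, 124:759--784.
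\bibitem{hls} Hu, Y., Lin, Y., Soumana Hima, A. (2018). Quadratic backward stochastic differential equations driven by $G$-Brownian motion: discrete solutions and approximation, {\sl Stoch. Proc. Appl.}, 128:3724--3750.
\bibitem{is} Imbert, C., Silvestre, L. (2013). An introduction to fully nonlinear parabolic equations, {\sl Lecture Notes in Math.}, 2086:7--88.
\bibitem{js} Jacod, J., Shiryaev, A.N. (2003). Limit theorems for stochastic processes, 2nd edition, {\sl Springer}.
\bibitem{kob} Kobylanski, M. (2000). Backward stochastic differential equations and partial differential equations with quadratic growth, {\sl Ann. Probab.}, 28:558--602.
\bibitem{kw} Kocan, M., Wang, X.-J. (1997). On the generalized Stepanov theorem, {\sl Proc. Amer. Math. Soc.}, 125:2347--2352.
\bibitem{kry} Krylov, N.V. (1980). Controlled diffusion processes, {\sl Springer}.
\bibitem{lin} Lin, F.-H. (1986). Second derivative $L^p$-estimates for elliptic equations of nondivergent type, {\sl Proc. Amer. Math. Soc.}, 96:447--451.
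\bibitem{mzz} Ma, J., Zhang, J., Zheng, Z. (2008). Weak solutions for forward-backward SDEs: a martingale problem approach, {\sl Ann. Probab.}, 36:2092--2125.
\bibitem{nv} Nadirashvili, N., Vl\u{a}du\c{t}, S. (2011). Singular solutions of Hessian fully nonlinear elliptic equations, {\sl Adv. Math.}, 228:1718--1741.
\bibitem{pp} Pardoux, E., Peng, S. (1990). Adapted solution of a backward stochastic differential equation, {\sl Systems Control Lett.}, 14:55--61.
\bibitem{psz} Peng, S., Song, Y., Zhang, J. (2014). A complete representation theorem for $G$-martingales, {\sl Stochastics}, 86:609--631.
\bibitem{pham} Pham, T., Zhang, J. (2014). Two person zero-sum game in weak formulation and path dependent Bellman--Isaacs equation, {\sl SIAM J. Control Optim.}, 52:2090--2121.
\bibitem{ptz} Possama\"i, D., Tan, X., Zhou, C. (2018). Stochastic control for a class of nonlinear kernels and applications, {\sl Ann. Probab.}, 46:551--603.
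\bibitem{ptzh} Possama\"i, D., Touzi, N., Zhang, J. (2020). Zero-sum path-dependent stochastic differential games in weak formulation, {\sl Ann. Appl. Probab.}, 30:1415--1457.
\bibitem{pz} Possama\"i, D., Zhou, C. (2013). Second order backward stochastic differential equations with quadratic growth, {\sl Stoch. Proc. Appl.}, 123:3770--3799.
\bibitem{rtz} Ren, Z., Touzi, N., Zhang, J. (2017). Comparison of viscosity solutions of fully nonlinear degenerate parabolic path-dependent PDEs, {\sl SIAM J. Math. Anal.}, 49:4093--4116.
\bibitem{stz} Soner, H.M., Touzi, N., Zhang, J. (2012). Wellposedness of second order backward SDEs, {\sl Probab. Theory Relat. Fields}, 153:149--190.
\bibitem{wang} Wang, L. (1992). On the regularity theory of fully nonlinear parabolic equations: I, {\sl Comm. Pure Appl. Math.}, 45:27--76.
\end{thebibliography}
\end{document}
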